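\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\iR}{\mathbb{R}}
\newcommand{\iN}{\mathbb{N}}

\begin{document}
\begin{center}
{\bf\Large A short proof of the decay estimates for non-local in time
subdiffusion equations in $\iR^d$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.7em}

\begin{abstract}
We give a short proof of the decay theorem of Kemppainen, Siljander, Vergara
and Zacher for subdiffusion equations in $\iR^d$ with an arbitrary pair of
kernels $(k,l)\in\mathcal{PC}$, including the endpoint and weak type estimates.
It rests on one elementary inequality: a nonincreasing bound for the heat
kernel, averaged over the time interval $(0,(1\ast l)(t))$, is a bound for the
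subdiffusion kernel at time $t$. No multiplier theorem, interpolation of
operators or estimate of the relaxation function is needed. The constants do
not depend on the kernels, and the subcritical estimate extends to the exponents
$1$ and $\infty$. We also recover the known lower bound and show that the
subcritical rate is optimal for every pair of kernels.
\end{abstract}

\section{Introduction and main results}
This note is concerned with the Cauchy problem
\begin{equation} \label{problem}
\partial_t\big(k\ast[u-u_0]\big)-\Delta u=0,\quad t>0,\;x\in\iR^d,
\qquad u|_{t=0}=u_0.
\end{equation}
We write $\ast$ for convolution in time over $\iR_+=[0,\infty)$, $\star$ for
convolution over $\iR^d$, and $|\cdot|_r$, $|\cdot|_{r,\infty}$ for the norm of
$L_r(\iR^d)$ and the quasinorm of weak $L_r(\iR^d)$. The only hypothesis on
$k$ is the following, abbreviated as $(k,l)\in\mathcal{PC}$.
\begin{itemize}
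\item[{\bf ($\mathcal{PC}$)}] $k,l\in L_{1,loc}(\iR_+)$ satisfy $k\ast l=1$ on
$(0,\infty)$, and $k$ is nonnegative and nonincreasing.
\end{itemize}
Decay will be measured in terms of
\[
L(t):=(1\ast l)(t)=\int_0^t l(s)\,ds .
\]
The model case is $(k,l)=(g_{1-\alpha},g_\alpha)$, where $0<\alpha<1$ and
$g_\beta(t)=t^{\beta-1}/\Gamma(\beta)$. Then (\ref{problem}) is the
time-fractional diffusion equation, and $L(t)=t^\alpha/\Gamma(1+\alpha)$.
As in \cite{KSVZ}, the solution of (\ref{problem}) is understood to be
$u(t)=Z(t)\star u_0$, where
\begin{equation} \label{Zdef}
Z(t,x)=\int_0^\infty H(\tau,x)\,\nu_t(d\tau),\qquad
H(\tau,x)=(4\pi\tau)^{-\frac d2}e^{-\frac{|x|^2}{4\tau}} .
\end{equation}
The probability measures $\nu_t$ are those of the subordination principle
\cite[Chapter 4]{Pr}; we construct them in Section \ref{SecZ}.

\smallbreak

{\bf The decay theorem.} The main result of Kemppainen, Siljander, Vergara and
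Zacher, \cite[Theorem 5.1]{KSVZ}, states that for all $t>0$
\begin{equation} \label{strong}
|u(t)|_r\le C\,L(t)^{-\delta}\,|u_0|_q\qquad\mbox{if}\quad 1<q<r<\infty,\quad
\delta:=\frac d2\Big(\frac1q-\frac1r\Big)\le 1,
\end{equation}
and
\begin{equation} \label{weak}
|u(t)|_{\frac{d}{d-2},\infty}\le C\,L(t)^{-1}\,|u_0|_1\qquad\mbox{if}\quad d\ge3 .
\end{equation}
For data in $L_1(\iR^d)\cap L_r(\iR^d)$ the decay exponent stops growing with
$d$ at $d=2r/(r-1)$. This is their {\em critical dimension phenomenon}. We prove
(\ref{strong}) and (\ref{weak}) in Theorem \ref{main}. For $\delta<1$ we also
allow $q=1$ and $r=\infty$, and the constant is explicit.

\smallbreak

{\bf Known proofs.} The argument in \cite{KSVZ} works with the relaxation
function $s(t,\mu)$, which gives the spatial Fourier transform $s(t,|\xi|^2)$
of $Z$. It starts from the bound $s(t,\mu)\le(1+\mu L(t))^{-1}$ of \cite{VZ}.
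Complete monotonicity in $\mu$ is used to estimate all derivatives of $s$, and
then those of the symbol $|\xi|^{2\delta}s(t,|\xi|^2)$. The proof is finished
with Mihlin's theorem, the Hardy--Littlewood--Sobolev inequality and, for
(\ref{weak}), real interpolation. An extension to equations that are also
non-local in space is given in \cite{PV}.

The other approaches known to us restrict the exponents or the kernels.
G\'omez Cobos, Restrepo and Ruzhansky \cite{GRR} avoid derivatives of the
symbol by means of a multiplier theorem of H\"ormander type, which requires
$1<q\le2\le r<\infty$. In the time-fractional case one can use asymptotics of
Fox functions (\cite{EK}, \cite[Section 3]{KSVZ}) or, for $d=1$, the energy
method of Ignat \cite{Ig}. In that case $\nu_t$ is explicit, and it is also a
familiar device to insert norm bounds for the heat semigroup into (\ref{Zdef}),
see e.g.\ \cite{Re}; this alone does not reach $\delta=1$. Closest to our
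approach is the work of Chen, Kim, Kumagai and Wang \cite{CKKW}, continued in
\cite{CK}. They derive two-sided pointwise bounds from (\ref{Zdef}) and tail
estimates for subordinators, under additional scaling hypotheses on the
kernel. For their kernels, \cite{CKKW} contains a version of the bound
(\ref{ZNewton}) below.

\smallbreak

{\bf An averaging inequality.} Our proof uses a single property of $\nu_t$,
valid for every $(k,l)\in\mathcal{PC}$:
\begin{equation} \label{average}
\int_0^\infty f(\tau)\,\nu_t(d\tau)\le\frac1{L(t)}\int_0^{L(t)}f(\tau)\,d\tau
\qquad\mbox{for all nonincreasing } f\ge0 .
\end{equation}
The choice $f(\tau)=\tau^{-\delta}$ settles the case $\delta<1$, and the choice
$f(\tau)=(\tau+|x|^2)^{-d/2}$ settles the case $\delta=1$.

The idea behind (\ref{average}) is borrowed from reliability theory. The measure
$\nu_t$ is the law of a first passage time of a subordinator. It is classical
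that such a law is ``new better than used'' (inequality (\ref{submult}) below)
and that its mean is the renewal function, cf.\ \cite[Chapter III]{Be}. The
resulting bound (\ref{key}) for the distribution function goes back to Marshall
and Proschan \cite{MP}. Our contribution is the observation that this bound
yields the whole decay theorem. We prove all of these facts, and no probability
theory is needed to follow the proofs.

Apart from basic integration theory, the proof of Theorem \ref{main} quotes two
textbook results. One is the existence of the convolution semigroup of a
Bernstein function, which serves to define $Z$. The other is the
Hardy--Littlewood--Sobolev inequality for the Newtonian potential, which enters
only for $\delta=1$. Bernstein's theorem and this inequality are used in
\cite{KSVZ} as well.

\smallbreak

{\bf Optimality.} For data with nonzero integral we show that
\[
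|u(t)|_r\gtrsim L(t)^{-\frac d2(1-\frac1r)}+k(t),\quad\mbox{a.a. }t\ge1 .
\]
Here and below, $\lesssim$ and $\gtrsim$ hide positive constants independent of
$t$. This contains the $L_2$ lower bound \cite[Theorem 4.1]{KSVZ}, and it
corrects the rate stated in one example of that paper. The separate result on
rough time-dependent coefficients, \cite[Theorem 6.1]{KSVZ}, concerns a
different equation and is not treated here.

\medbreak

\noindent Section \ref{SecZ} constructs $Z$ and proves (\ref{average}).
Section \ref{SecUp} deduces the decay theorem. Section \ref{SecLow}, which is
not needed for that theorem, contains the lower bound and examples.

\section{The fundamental solution and the averaging inequality} \label{SecZ}
Let $(k,l)\in\mathcal{PC}$, and let a hat denote the Laplace transform in $t$.
By Tonelli's theorem,
\[
\varphi(\lambda):=\lambda\hat k(\lambda)
=k(\infty)+\int_{(0,\infty)}(1-e^{-\lambda s})\,(-dk(s)),\quad\lambda>0 .
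\]
Thus $\varphi$ is a Bernstein function, and $\varphi>0$ because $k\neq0$. For
every Bernstein function $\varphi$ there are unique positive measures
$\eta_\tau$, $\tau\ge0$, on $\iR_+$, of mass at most one, such that
\[
\int_{\iR_+}e^{-\lambda s}\,\eta_\tau(ds)=e^{-\tau\varphi(\lambda)},\qquad
\eta_{\tau+\sigma}=\eta_\tau\ast\eta_\sigma ,
\]
see \cite[Theorem 5.2]{SSV}. We set
\[
w(t,\tau):=\eta_\tau\big([0,t)\big)\in[0,1].
\]
This function is nondecreasing and left-continuous in $t$, and
\begin{equation} \label{wLaplace}
\hat w(\lambda,\tau)=\lambda^{-1}e^{-\tau\varphi(\lambda)} .
\end{equation}
It is therefore the propagation function used in \cite{Pr} and \cite{KSVZ}.

\begin{lemma} \label{wlemma}
For all $t>0$ and $\tau,\sigma\ge0$ we have
\begin{align}
w(t,\tau+\sigma)&\le w(t,\tau)\,w(t,\sigma), \label{submult}\\
\int_0^\infty w(t,\sigma)\,d\sigma&=L(t)>0, \label{mean}\\
1-w(t,\tau)&\le\frac{\tau}{L(t)} . \label{key}
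\end{align}
\end{lemma}
{\em Proof.} If $a,b\ge0$ and $a+b<t$, then $a<t$ and $b<t$. Since
$\eta_{\tau+\sigma}=\eta_\tau\ast\eta_\sigma$, this gives (\ref{submult}). In
particular $w$ is nonincreasing in $\tau$. Being left-continuous in $t$, it is
jointly measurable.

Denote the integral in (\ref{mean}) by $W(t)$. The function $W$ is
nondecreasing, and it is left-continuous by monotone convergence. Integrating
(\ref{wLaplace}) over $\tau$ gives $\hat W=1/(\lambda\varphi)=1/(\lambda^2\hat k)$.
Hence $W$ is finite and $k\ast W=1\ast1$; in particular $W(t)>0$ for $t>0$.
Convolving with $l$ we get $1\ast W=1\ast L$. So $W=L$ almost everywhere, and
by left-continuity everywhere.

Finally, $w\le1$ together with (\ref{submult}) and (\ref{mean}) yields
\[
L(t)\le\tau+\int_0^\infty w(t,\tau+\sigma)\,d\sigma\le\tau+w(t,\tau)L(t),
\]
which is (\ref{key}). \hfill$\square$

\medskip

By (\ref{key}) and (\ref{mean}), $w(t,\cdot)$ decreases from $w(t,0+)=1$ to
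$w(t,\infty)=0$. Thus
\[
\nu_t(d\tau):=-d_\tau w(t,\tau)
\]
is a probability measure on $(0,\infty)$. With this measure, (\ref{Zdef}) is
exactly the definition of $Z$ in \cite[Section 2]{KSVZ}.

\begin{lemma} \label{avlemma}
Inequality (\ref{average}) holds for every $t>0$ and every nonincreasing
function $f:(0,\infty)\to[0,\infty)$.
\end{lemma}
{\em Proof.} For $y>0$ the set $I_y=\{\tau>0:f(\tau)>y\}$ is empty or an
interval with left endpoint $0$. By (\ref{key}),
\[
\nu_t(I_y)\le\min\Big\{1,\frac{|I_y|}{L(t)}\Big\}
=\frac{|I_y\cap(0,L(t))|}{L(t)} .
\]
Now integrate over $y\in(0,\infty)$. \hfill$\square$

\begin{remark}
{\em For completeness we recall why $Z$ is the fundamental solution. With
$\mu=|\xi|^2$, its spatial Fourier transform is
\begin{equation} \label{srep}
s(t,\mu)=\int_0^\infty e^{-\mu\tau}\,\nu_t(d\tau)
=1-\mu\int_0^\infty e^{-\mu\tau}w(t,\tau)\,d\tau .
\end{equation}
By (\ref{wLaplace}), $\hat s=\hat k/(\lambda\hat k+\mu)$, that is,
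$k\ast(s-1)+\mu\,(1\ast s)=0$. This is the Fourier transform of (\ref{problem}),
integrated in time, with the Dirac mass as datum.}
\end{remark}

\section{$L_r$-estimates and the critical dimension} \label{SecUp}
We need two bounds for the Gaussian. For $1\le p\le\infty$,
\begin{equation} \label{gauss}
|H(\tau)|_p\le(4\pi\tau)^{-\frac d2(1-\frac1p)},\qquad
H(\tau,x)\le c_d\,(\tau+|x|^2)^{-\frac d2}.
\end{equation}
The first follows from $|H(\tau)|_1=1$ and $|H(\tau)|_\infty=(4\pi\tau)^{-d/2}$.
The second holds because $(1+y)^{d/2}e^{-y/4}$ is bounded for $y\ge0$.

We use the Hardy--Littlewood--Sobolev inequality \cite[Theorem 6.1.3]{Gr} in
the following form. If $d\ge3$, then convolution with $|x|^{2-d}$ is bounded
from $L_q(\iR^d)$ to $L_r(\iR^d)$ whenever $1<q,r<\infty$ and
$\frac1r+\frac2d=\frac1q$, and it is bounded from $L_1(\iR^d)$ to
$L_{\frac d{d-2},\infty}(\iR^d)$.

\begin{theorem} \label{main}
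Let $(k,l)\in\mathcal{PC}$, $t>0$, $u_0\in L_q(\iR^d)$, and
$u(t)=Z(t)\star u_0$.

\noindent(i) If $d\in\iN$, $1\le p,q,r\le\infty$,
$1+\frac1r=\frac1p+\frac1q$, and $\delta:=\frac d2(1-\frac1p)<1$, then
\[
|u(t)|_r\le\frac{\big(4\pi L(t)\big)^{-\delta}}{1-\delta}\,|u_0|_q .
\]
(ii) If $d\ge3$, $1<q,r<\infty$, and $\frac1r+\frac2d=\frac1q$, then
\[
|u(t)|_r\le\frac{C(d,q)}{L(t)}\,|u_0|_q .
\]
(iii) If $d\ge3$ and $q=1$, then
\[
|u(t)|_{\frac d{d-2},\infty}\le\frac{C(d)}{L(t)}\,|u_0|_1 .
\]
\end{theorem}
{\em Proof.} (i) By Minkowski's inequality, (\ref{gauss}) and Lemma
\ref{avlemma},
\begin{equation} \label{ZLp}
|Z(t)|_p\le\int_0^\infty(4\pi\tau)^{-\delta}\,\nu_t(d\tau)
\le\frac1{L(t)}\int_0^{L(t)}(4\pi\tau)^{-\delta}\,d\tau
=\frac{\big(4\pi L(t)\big)^{-\delta}}{1-\delta}.
\end{equation}
Young's inequality $|u(t)|_r\le|Z(t)|_p|u_0|_q$ gives the claim.

(ii), (iii) For $x\ne0$, (\ref{gauss}) and Lemma \ref{avlemma} yield
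\begin{equation} \label{ZNewton}
0\le Z(t,x)\le\frac{c_d}{L(t)}\int_0^\infty(\tau+|x|^2)^{-\frac d2}\,d\tau
=\frac{2c_d}{d-2}\,\frac{|x|^{2-d}}{L(t)} .
\end{equation}
Both claims now follow from the Hardy--Littlewood--Sobolev inequality applied
to $|u_0|$. \hfill$\square$

\medskip

The condition $\delta<1$ in (i) holds for all finite $p$ if $d\le2$, and it
means $p<\frac d{d-2}$ if $d\ge3$. So Theorem \ref{main} contains all three
parts of \cite[Theorem 5.1]{KSVZ}, as well as the time-fractional
\cite[Theorem 3.3]{KSVZ}. It also gives \cite[Corollary 5.1]{KSVZ} and, for
$r=2$, \cite[Theorem 4.2]{KSVZ}:

\begin{corollary} \label{cor}
Let $(k,l)\in\mathcal{PC}$, $1<r<\infty$, $u_0\in L_1(\iR^d)\cap L_r(\iR^d)$,
and $u(t)=Z(t)\star u_0$. Then for $t>0$
\begin{align*}
|u(t)|_r&\lesssim L(t)^{-\frac d2(1-\frac1r)} &&\mbox{if}\;\;d<\tfrac{2r}{r-1},\\
|u(t)|_{r,\infty}&\lesssim L(t)^{-1} &&\mbox{if}\;\;d=\tfrac{2r}{r-1},\\
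|u(t)|_r&\lesssim L(t)^{-1} &&\mbox{if}\;\;d>\tfrac{2r}{r-1}.
\end{align*}
\end{corollary}
{\em Proof.} The first case, which includes $d\le2$, is part (i) of the theorem
with $q=1$ and $p=r$. The second is part (iii). In the third case
$\frac1q=\frac1r+\frac2d$ defines some $q\in(1,r)$, so $u_0\in L_q(\iR^d)$ and
part (ii) applies. \hfill$\square$

\begin{remark}
{\em Since $\tau\mapsto|H(\tau)\star u_0|_r$ is nonincreasing, Lemma
\ref{avlemma} also shows that
\[
|u(t)|_r\le\frac1{L(t)}\int_0^{L(t)}|H(\tau)\star u_0|_r\,d\tau .
\]
For data as in Corollary \ref{cor} the integrand is
$\lesssim(1+\tau)^{-\frac d2(1-\frac1r)}$. This proves both noncritical cases
without the Hardy--Littlewood--Sobolev inequality. It also explains the
critical dimension as the threshold beyond which the decay of the heat flow is
integrable in time.}
\end{remark}

\begin{remark}
{\em Part (ii) of Theorem \ref{main} in turn implies the strong type
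Hardy--Littlewood--Sobolev inequality that we used, so every proof of (ii) has
to quote or reprove it. Indeed, for $k=g_{1-\alpha}$ we have
$\hat u(\lambda)=\lambda^{\alpha-1}(\lambda^\alpha-\Delta)^{-1}u_0$. Thus (ii)
gives $|(\lambda^\alpha-\Delta)^{-1}u_0|_r\le C|u_0|_q$ uniformly in
$\lambda>0$, and for $u_0\ge0$ we may let $\lambda\to0$ by monotone convergence.}
\end{remark}

\begin{remark}
{\em Gradient bounds, obtained in \cite[Section 3.2]{KSVZ} for
$k=g_{1-\alpha}$, follow in the same way for all $(k,l)\in\mathcal{PC}$. With
$\delta=\frac d2(1-\frac1p)$ we have $|\nabla H(\tau)|_p\le C\tau^{-1/2-\delta}$
and $|\nabla H(\tau,x)|\le C(\tau+|x|^2)^{-(d+1)/2}$. By Lemma \ref{avlemma},
$|\nabla H(\tau)|_1$ is $\nu_t$-integrable, so (\ref{Zdef}) may be
differentiated under the integral sign. The same lemma then gives
\[
|\nabla Z(t)|_p\le C\,L(t)^{-\frac12-\delta}\;\;\mbox{if }\delta<\tfrac12,
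\qquad
|\nabla Z(t,x)|\le C\,\frac{|x|^{1-d}}{L(t)}\;\;\mbox{if }d\ge2 .
\]}
\end{remark}

\section{Lower bounds and examples} \label{SecLow}
We first complement (\ref{key}) by estimates in the opposite direction.

\begin{lemma} \label{wupper}
Let $\rho>0$. Then $w(t,\rho)\le L(t)/\rho$ for all $t>0$, and
$w(t,\rho)\le(1+\rho k(t))^{-1}$ for a.a.\ $t>0$.
\end{lemma}
{\em Proof.} The first bound follows from (\ref{mean}), as $w(t,\cdot)$ is
nonincreasing. Next,
\[
1-w(t,\rho)=\int_0^\rho\int_{[0,t)}k(t-s)\,\eta_\tau(ds)\,d\tau,
\quad\mbox{a.a. }t>0,
\]
because both sides have the Laplace transform
$(1-e^{-\rho\varphi(\lambda)})/\lambda$. The inner integral is at least
$k(t)w(t,\tau)\ge k(t)w(t,\rho)$. Hence $1-w(t,\rho)\ge\rho k(t)w(t,\rho)$.
\hfill$\square$

\begin{theorem} \label{lower}
Let $(k,l)\in\mathcal{PC}$, $1<r\le\infty$, and $\delta=\frac d2(1-\frac1r)$.
Suppose that $u_0\in L_1(\iR^d)$ has nonzero integral, and let
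$u(t)=Z(t)\star u_0$. Then
\[
|u(t)|_r\gtrsim L(t)^{-\delta}\quad\mbox{for all }t\ge1,\qquad
|u(t)|_r\gtrsim k(t)\quad\mbox{for a.a. }t\ge1 .
\]
In particular, $|u(t)|_r\gtrsim k(t)^{\min\{1,\delta\}}$ for a.a.\ $t\ge1$.
\end{theorem}
{\em Proof.} Dividing by the integral and taking real parts, we may assume that
$u_0$ is real with integral $1$. Put
$h(\sigma)=\int_{\iR^d}H(\sigma,y)u_0(y)\,dy$. By dominated convergence
$(4\pi\sigma)^{d/2}h(\sigma)\to1$ as $\sigma\to\infty$. So there is $\rho_0>0$
with $h(\sigma)\ge\frac12(4\pi\sigma)^{-d/2}$ for $\sigma\ge\rho_0$. For
$\rho\ge\rho_0$, H\"older's inequality, (\ref{gauss}) and
$H(\rho)\star H(\tau)=H(\rho+\tau)$ give
\begin{align*}
(4\pi\rho)^{-\frac d{2r}}|u(t)|_r&\ge\int_{\iR^d}H(\rho,x)u(t,x)\,dx
=\int_0^\infty h(\rho+\tau)\,\nu_t(d\tau)\\
&\ge\tfrac12(8\pi\rho)^{-\frac d2}\,\nu_t\big((0,\rho]\big).
\end{align*}
Therefore
\[
|u(t)|_r\ge c(d,r)\,\rho^{-\delta}\big(1-w(t,\rho)\big),\quad\rho\ge\rho_0 .
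\]
Let $t\ge1$. For $\rho=\rho_0+2L(t)$ we have $w(t,\rho)\le\frac12$ by Lemma
\ref{wupper}, and $\rho\le(2+\rho_0/L(1))L(t)$. This proves the first estimate.
For $\rho=\rho_0$ the lemma yields
$1-w(t,\rho_0)\ge\rho_0k(t)/(1+\rho_0k(1))$ for a.a.\ $t\ge1$, which proves the
second.

Finally, $L$ is nondecreasing by (\ref{mean}), so $l\ge0$ and
$k(t)L(t)\le(k\ast l)(t)=1$. Hence $L(t)^{-\delta}\ge k(t)^\delta$, and the last
assertion follows. \hfill$\square$

\medskip

Thus the rate in Corollary \ref{cor} is optimal for every pair of kernels below
the critical dimension. Above it, the rate is optimal whenever
$k(t)L(t)\gtrsim1$ for large $t$, which is the condition of
\cite[Remark 4.1]{KSVZ}. In the following examples $1<r<\infty$, and
$u_0\in L_1(\iR^d)\cap L_r(\iR^d)$ has nonzero integral.

\begin{example}
Time-fractional diffusion. {\em For $(k,l)=(g_{1-\alpha},g_\alpha)$ the product
$kL$ is a positive constant. If $d\ne\frac{2r}{r-1}$, then for a.a.\ $t\ge1$ the
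norm $|u(t)|_r$ lies between two positive multiples of
$t^{-\alpha\min\{1,\frac d2(1-\frac1r)\}}$.}
\end{example}

\begin{example}
A logarithmic correction. {\em The kernels
\[
k(t)=\int_0^\infty\frac{e^{-st}}{1+s}\,ds,\qquad l(t)=\int_0^1g_\beta(t)\,d\beta
\]
have the Laplace transforms $\frac{\log\lambda}{\lambda-1}$ and
$\frac{\lambda-1}{\lambda\log\lambda}$, so $(k,l)\in\mathcal{PC}$. Here
$L(t)=\int_0^1t^\beta\,\Gamma(1+\beta)^{-1}\,d\beta$ is comparable to $t/\log t$
for $t\ge2$. With $r=2$ and $d\le3$, Corollary \ref{cor} and Theorem
\ref{lower} give
\[
\Big(\frac{\log t}{t}\Big)^{\frac d4}\lesssim|u(t)|_2
\lesssim\Big(\frac{\log t}{t}\Big)^{\frac d4},\quad t\ge2 .
\]
The faster rate $t^{-d/4}$ stated in \cite[Example 4.4]{KSVZ} therefore fails
for such data. It was derived from the bound $s(t,\mu)\le C/(1+\mu t)$, which
cannot hold with $C$ independent of $\mu$. Indeed, $\nu_t$ has mean $L(t)$ by
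(\ref{mean}), so (\ref{srep}) and Jensen's inequality give
$s(t,1/L(t))\ge e^{-1}$, whereas $t/L(t)\to\infty$. This does not affect the
theorems of \cite{KSVZ}; their general upper bound is already sharp here.}
\end{example}

\end{document}
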